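\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\gV}{{\mathfrak V}}
\newcommand{\gW}{{\mathfrak W}}
\newcommand{\sn}{{\mathsf n}}
\newcommand{\sm}{{\mathsf m}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bA}{{\bf A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opw}{{\rm Op}^{\rm w}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title[A Weyl law for non-local potentials]{A Weyl law for Landau Hamiltonians with rapidly decaying non-local potentials}
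\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We perturb the Landau Hamiltonian by a non-local potential whose Weyl symbol is compactly supported, or decays faster than every Gaussian, and ask how fast the eigenvalues approach a Landau level. Our main result is a Weyl law valid in all dimensions for \emph{every} Schwartz symbol $a$ with such decay, with no positivity, ellipticity or symmetry assumption. On the logarithmic scale, the singular values of $\opw(a)$ are distributed like the values of the Fourier transform of $a$. If $a$ is real, half of the eigenvalues are positive and half are negative. Gaussian decay is not sufficient for this law. We also characterize the decay rates of singular values which are compatible with a compactly supported symbol, and find the exact Gaussian threshold beyond which they cannot decay super-exponentially. For the Landau Hamiltonian we deduce optimal maximal accumulation rates at almost every coupling constant. Under an additional hypothesis we obtain the asymptotics on each side of the level at every non-zero coupling constant.
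\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Fix a magnetic field $b>0$, and let
$$
H_0=\Big(-i\frac{\partial}{\partial x}+\frac{by}{2}\Big)^2+\Big(-i\frac{\partial}{\partial y}-\frac{bx}{2}\Big)^2
$$
be the Landau Hamiltonian in $L^2(\R^2)$. Its spectrum is formed by the infinitely degenerate Landau levels $\Lambda_q=b(2q+1)$, $q\in\Z_+$. We write $p_q$ for the corresponding eigenprojections. Given a real symbol $\cV$ in the Schwartz class $\cS(\R^4)$ and a coupling constant $g\in\R$, put
$$
H_{g\cV}:=H_0+g\,\opw(\cV),
$$
where $\opw(\cV)$ is the pseudo-differential operator ($\Psi$DO) with Weyl symbol $\cV$. This non-local potential splits a cluster of eigenvalues off each Landau level. For $0<\lambda<b$, let $\cN_q^\pm(\lambda;g)$ be the number of eigenvalues of $\pm(H_{g\cV}-\Lambda_q)$ in $(\lambda,b)$, counted with multiplicity, and let $\cN_q:=\cN_q^++\cN_q^-$. Our subject is the growth of these functions as $\lambda\downarrow0$.

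For local potentials $V=V(x,y)$ this problem has a long history:
\begin{itemize}
\item For \emph{power-like decay}, the counting functions are given by the areas of the sets $\{\pm V>\lambda\}$, see \cite{Ra90}.
\item For \emph{rapid decay and $V\geq0$}, the asymptotics were found in \cite{RaWa02,FiPu06}. The thinnest clusters come from compactly supported $V$, and have counting function $\sim|\ln\lambda|/\ln|\ln\lambda|$. In particular, there is a maximal accumulation rate.
\item For \emph{compact support and variable sign}, cancellations make lower bounds delicate, see \cite{PuRo11}.
\end{itemize}

The non-local case was taken up by C\'ardenas, Raikov and Tejeda \cite{CRT}. They showed that the Toeplitz operator $p_q\opw(\cV)p_q$ is unitarily equivalent to a one-dimensional $\Psi$DO $\opw(v_{b,q})$, see \eqref{vbq} below, and treated symbols of power-like decay. For faster decay they assume that $\opw(\cV)\geq0$, and that $\opw(v_{b,q})$ has an anti-Wick symbol which reduces the problem to a non-negative local potential. As they point out, a non-zero compactly supported Weyl symbol never comes from an anti-Wick one. They also construct Schwartz symbols whose clusters are finite, or accumulate arbitrarily fast. This leaves two questions. Can the accumulation rate be read off a rapidly decaying Weyl symbol itself? And does some bound on the size of the symbol bring back a maximal accumulation rate?

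We now describe our answers informally. Write $f_1\approx f_2$ if, for every $\eps>0$ and all small $\lambda$, we have $f_1(\lambda)\leq(1+\eps)f_2(\lambda^{1+\eps})$, and the same with $f_1,f_2$ interchanged. Theorem \ref{tweyl} states that for every non-zero $a\in\cS(\R^{2d})$ which decays faster than all Gaussians, the singular values $s_k$ of $\opw(a)$ obey
\begin{equation}\label{intro}
\#\{k : s_k>\lambda\}\approx(8\pi)^{-d}\,\big|\{\theta\in\R^{2d}:|\hat a(\theta)|>\lambda\}\big|.
\end{equation}
If $a$ is real, the eigenvalues of each sign contribute one half. Thus the part of the effective local potential is played by the \emph{Fourier transform} of the symbol. Nothing is assumed about the zeros or the oscillations of $\hat a$. The decay assumption cannot be weakened to a Gaussian one, since \eqref{intro} fails for $a(w)=e^{-t|w|^2}$, however large $t$ is.

The answer to the second question runs opposite to the local theory: the better the symbol is localized, the \emph{slower} the eigenvalues must accumulate. Let $\nu_0\geq\nu_1\geq\dots$ be the distances from $\Lambda_q$ to the eigenvalues of its cluster, and suppose $v_{b,q}\neq0$. By Theorem \ref{trate}, for almost every $g$,
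\begin{align*}
|v_{b,q}(w)|\leq Ce^{-t|w|^2}\text{ with } t>1\quad&\Longrightarrow\quad \nu_k\geq e^{-C'k}\ \text{ for large }k,\\
v_{b,q}\text{ has compact support}\quad&\Longrightarrow\quad\sum_{k\geq1}k^{-3/2}\ln\nu_k>-\infty .
\end{align*}
Both statements are optimal, and exceptional values of $g$ do occur. The finite clusters of \cite{CRT} come from polynomial multiples of $e^{-|w|^2}$, so they lie exactly at the threshold $t=1$. For compact support we get $\cN_q(\lambda;g)/|\ln\lambda|^2\to\infty$.

Theorem \ref{tlandau} transfers \eqref{intro} to $H_{g\cV}$. It gives an upper bound for all $g$, and an integrated lower bound for almost all $g$. For asymptotic equality we need a regularity condition and a hypothesis on the coupling to the other Landau levels. Then, for all $g\neq0$,
$$
\cN_q^\pm(\lambda;g)=\frac{1}{16\pi}\,\big|\{\theta\in\R^2:|\hat v_{b,q}(\theta)|>\lambda\}\big|\,(1+o(1)),\qquad\lambda\downarrow0 .
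$$
We obtain leading terms only.

The closest earlier results on Weyl operators that we know of are of two kinds.
\begin{itemize}
\item \emph{Bounds on the power scale.} Upper bounds for characteristic functions of domains go back to \cite{RaTo93}, and the sharp Hausdorff--Young inequality for the Weyl transform is proved in \cite{QiXi26}. If $\hat F$ has compact support and $p\geq1$, then $\opw(F)$ is in the $p$th Schatten class if and only if $F\in L^p$, see \cite{Mu24,Sa25,Liu26}. These results do not distinguish between super-polynomial decay rates.
\item \emph{Uncertainty principles.} Hardy's theorem for operators of rank one is in \cite{GrZi01}. A non-zero operator of finite rank cannot have a compactly supported symbol, see \cite{NaRa10,Ve17}. An Ingham theorem, with decay measured in the fixed Hermite basis, is proved in \cite{BGST}. Theorems \ref{thardy} and \ref{tingham} below involve only singular values, and so allow arbitrary singular vectors.
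\end{itemize}

The main difficulty in \eqref{intro} is the lower bound. The relevant symbol may have many zeros, and the remainders of the usual calculus are far larger than the singular values we count. We therefore translate the symbol by complex vectors of length comparable to $|\ln\lambda|^{1/2}$. Near most complex points it is almost the exponential of a linear function; this follows from F.-H.~Lin's estimate \cite{Lin86,ASS} for subharmonic functions. At such points the operator is microlocally invertible. Convexity in the imaginary direction then brings the information back to the real phase space. Complex deformations were used to estimate determinants of $\Psi$DOs by Melin and Sj\"ostrand \cite{MeSj02}. Our sums of logarithms of singular values are operator analogues of Baernstein's star function \cite{Ba74}. The use of subharmonicity in a parameter to obtain generic lower bounds follows Christiansen \cite{Ch05}.

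The plan is as follows. Section \ref{s2} collects notation and facts on Weyl $\Psi$DOs. Section \ref{s3} contains the local analysis at complex points. In Section \ref{s4} we prove the Weyl law and the two uncertainty principles. Section \ref{s5} is devoted to the Landau Hamiltonian.

\section{Weyl $\Psi$DOs and their complex translates}\label{s2}

For a compact operator $T$ between Hilbert spaces, $s_0(T)\geq s_1(T)\geq\dots$ are its singular values, and $n_*(\lambda;T)$ is the number of those exceeding $\lambda$. If $T=T^*$, then $n_\pm(\lambda;T)$ is the number of eigenvalues of $\pm T$ exceeding $\lambda$. We use freely the Weyl and Ky Fan inequalities for sums and products, and the identity $\|\wedge^NT\|=s_0(T)\cdots s_{N-1}(T)$. The Hilbert--Schmidt norm is $\|\cdot\|_2$, and scalar products are linear in the first factor.

For non-negative non-increasing functions of $\lambda$, we write $f_1\preceq f_2$ if for every $\eps>0$
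$$
f_1(\lambda)\leq(1+\eps)f_2(\lambda^{1+\eps})\quad\text{for all small }\lambda>0,
$$
and $f_1\approx f_2$ if $f_1\preceq f_2\preceq f_1$. Both relations are transitive. We use the same signs for non-decreasing functions of $L=\ln(1/\lambda)$. If such a function $f\geq0$ vanishes near $-\infty$, we put $\tilde f(L):=\int_{-\infty}^Lf(L')\,dL'$.

\begin{lemma}\label{ltaub}
If $\tilde f_1\approx\tilde f_2$, then $f_1\approx f_2$.
\end{lemma}

\begin{proof}
Let $\eta>0$. Since $\tilde f_j$ is convex and vanishes near $-\infty$, we have $(1+\eta)\tilde f_j(L)\leq\tilde f_j((1+2\eta)L)$ for large $L$. So the hypothesis gives $\tilde f_2((1-\eta)L)\leq\tilde f_1(L)\leq\tilde f_2((1+\eta)L)$ for every $\eta>0$ and large $L$. For $\eps\in(0,1)$ it follows that
$$
\eps Lf_1(L)\leq\tilde f_1((1+\eps)L)-\tilde f_1(L)\leq(\eps+3\eta)L\,f_2\big((1+\eps)(1+\eta)L\big).
$$
Take $\eta=\eps^2$, and then interchange $f_1$ and $f_2$.
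\end{proof}

Let $d\geq1$, and write $w=(x,\xi)\in\R^{2d}$. Symbols take values in a separable Hilbert space $X$ with norm $|\cdot|$; the scalar case is $X=\C$. The operator $\opw(F):L^2(\R^d)\to L^2(\R^d;X)$ has the kernel
$$
(2\pi)^{-d}\int_{\R^d}F\Big(\frac{x+x'}2,\xi\Big)e^{i(x-x')\cdot\xi}\,d\xi ,
$$
and $\|\opw(F)\|_2^2=(2\pi)^{-d}\|F\|^2_{L^2}$. For this and the other standard facts below, see \cite{Fo89}. Put $\hat a(\theta):=(2\pi)^{-d}\int e^{-i\theta\cdot w}a(w)\,dw$, and let $(\mathcal If)(x):=f(-x)$. Replacing $x'$ by $-x'$ in the kernel, we find
\begin{equation}\label{sharp}
\opw(a)\,\mathcal I=\opw(a^\sharp),\qquad a^\sharp(x,\xi):=2^d\,\hat a(2\xi,-2x).
\end{equation}
In particular, $\opw(a)$ and $\opw(a^\sharp)$ have the same singular values.

The unitary operators $(U_wf)(t):=e^{i\xi\cdot(t-x/2)}f(t-x)$ satisfy $U_w^*\opw(F)U_w=\opw(F(\cdot+w))$. Let $\phi(t):=\pi^{-d/4}e^{-|t|^2/2}$ and $\phi_w:=U_w\phi$. For every bounded operator or linear functional $T$ on $L^2(\R^d)$,
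\begin{equation}\label{res}
\|T\|_2^2=(2\pi)^{-d}\int_{\R^{2d}}\|T\phi_w\|^2\,dw .
\end{equation}
If $F$ is a Schwartz symbol, then $s_k(\opw(F))$ and $\|\opw(F)\phi_w\|$ decay faster than any power of $k$ and of $|w|$, respectively.

Our basic symbol class, which contains $C_0^\infty$, is
$$
\cG(\R^{2d};X):=\Big\{a\in\cS(\R^{2d};X):\ \sup_w e^{t|w|^2}|a(w)|<\infty\text{ for all }t>0\Big\}.
$$
For the rest of this section and in Section \ref{s3}, let $F\neq0$ and $\hat F\in\cG(\R^{2d};X)$. Then $F$ extends to an entire function on $\C^{2d}$. Put
$$
B_z:=\opw(F(\cdot+z)),\qquad\Theta(z):=(F(z),B_z\phi),\qquad u(z):=\ln\|\Theta(z)\|,\qquad z\in\C^{2d}.
$$
The map $z\mapsto B_z$ is entire in the Hilbert--Schmidt norm, and $B_{z+w}=U_w^*B_zU_w$ for real $w$. The function $\Theta$ is entire with values in $X\oplus L^2(\R^d;X)$. Hence $u$ and $\ln|F|\leq u$ are plurisubharmonic. Since $F(\cdot+z)$ has the Fourier transform $e^{iz\cdot\theta}\hat F(\theta)$, for every $\delta>0$ there is $c_\delta>0$ with
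\begin{equation}\label{growth}
\max\{u(z),\ln\|B_z\|_2\}\leq c_\delta+\delta|\im z|^2,\qquad z\in\C^{2d}.
\end{equation}
Here and below $z\cdot z'=\sum z_jz_j'$ is the \emph{bilinear} product.

Let $J(x,\xi):=(-\xi,x)$, $P:=\frac12(I+iJ)$ and $\bar P:=\frac12(I-iJ)$. Then $P$ and $\bar P$ are complementary orthogonal projections in $\C^{2d}$, and $\bar P$ is the transpose of $P$. For real $w$ we have $|Pw|^2=|\bar Pw|^2=|w|^2/2$, so $P$ maps $\R^{2d}$ bijectively onto ${\rm Ran}\,P$. Set
$$
(\cW h)(z):=\pi^{-d}\int_{\R^{2d}}h(z+v)e^{-|v|^2}dv .
$$
For real $w,w'$ we have the following identity in $X$:
\begin{equation}\label{matrix}
\langle B_z\phi_{w'},\phi_w\rangle=e^{-(|w|^2+|w'|^2)/4+Pw\cdot\bar Pw'}\,(\cW F)(z+Pw+\bar Pw').
\end{equation}
For $F(w)=e^{i\theta\cdot w}$ this is a Gaussian integral, and the general case follows by Fourier inversion. Because $|Pw+v|^2\leq|w|^2+2|v|^2$, and likewise for $\bar P$,
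\begin{equation}\label{wbound}
|(\cW h)(Pw)|+|(\cW h)(\bar Pw)|\leq Ce^{|w|^2/8}\sup_{\zeta\in\C^{2d}}|h(\zeta)|e^{-|\zeta|^2/8}.
\end{equation}
Combining \eqref{res}, \eqref{matrix} with $w'=0$, and \eqref{wbound}, we get
\begin{equation}\label{ubound}
u(z)\leq C+\sup_{\zeta\in\C^{2d}}\big(\ln|F(z+\zeta)|-|\zeta|^2/8\big).
\end{equation}
In these two bounds and throughout Section \ref{s3}, the constants $C$ depend only on $d$.

\section{Regular points of entire symbols}\label{s3}

Let $0<\delta\leq1/16$. We call $z_0\in\C^{2d}$ a \emph{$\delta$-regular point} if $F(z_0)\neq0$ and there is $\gamma\in\C^{2d}$ such that
\begin{equation}\label{reg}
\ln|F(z_0+\zeta)|\leq\ln|F(z_0)|+\re(\gamma\cdot\zeta)+\delta|\zeta|^2,\qquad\zeta\in\C^{2d}.
\end{equation}
The vector $\gamma=\gamma(z_0)$ is determined by the gradient of $\ln|F|$ at $z_0$. So it is continuous on $\{F\neq0\}$, and the $\delta$-regular points form a relatively closed subset of $\{F\neq0\}$. Put
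$$
\Phi(z_0):=z_0+\tfrac i2J\gamma(z_0).
$$
The next lemma shows that $B_{\Phi(z_0)}^*$ can be approximately inverted on the vector $\phi$.

\begin{lemma}\label{lell}
Let $z_0$ be $\delta$-regular, and $\gamma=\gamma(z_0)$. Then
\begin{equation}\label{ell1}
u(z_0)\leq\ln|F(z_0)|+4|\gamma|^2+C.
\end{equation}
Moreover, there is $f\in L^2(\R^d;X)$ with
\begin{equation}\label{ell2}
\|f\|\leq e^{|\gamma|^2}/|F(z_0)|,\qquad\|B^*_{\Phi(z_0)}f-\phi\|\leq C\sqrt\delta .
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{ell1} follows from \eqref{ubound}, \eqref{reg} and $|\gamma||\zeta|-|\zeta|^2/16\leq4|\gamma|^2$.

Let ${\bf e}:=F(z_0)/|F(z_0)|$, and define a scalar entire function $h$ by
$$
\langle F(z_0+\zeta),{\bf e}\rangle_X=|F(z_0)|\,e^{\gamma\cdot\zeta}h(\zeta).
$$
Then $h(0)=1$ and $|h(\zeta)|\leq e^{\delta|\zeta|^2}$. Using the Schwarz lemma for $|\zeta|\leq\delta^{-1/2}$, and the last bound directly elsewhere, we obtain
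\begin{equation}\label{h1}
|h(\zeta)-1|\leq4\sqrt\delta\,|\zeta|e^{\delta|\zeta|^2}\leq C\sqrt\delta\,e^{|\zeta|^2/8}.
\end{equation}
A shift of the contour by $\gamma/2$ gives
$$
\langle(\cW F)(z_0+\zeta),{\bf e}\rangle_X=|F(z_0)|\,e^{\gamma\cdot\zeta+\gamma\cdot\gamma/4}\,(\cW h)(\zeta+\gamma/2).
$$
Choose the real vector $w$ with $Pw=-P\gamma$; then $|w|^2\leq2|\gamma|^2$. Let $z:=\Phi(z_0)=z_0+P\gamma-\gamma/2$. For every real $w'$,
$$
z+Pw+\bar Pw'=z_0+\bar Pw'-\gamma/2,\qquad Pw\cdot\bar Pw'=-\gamma\cdot\bar Pw'.
$$
Hence \eqref{matrix} becomes
$$
\langle\phi_{w'},B_z^*(\phi_w{\bf e})\rangle=c\,e^{-|w'|^2/4}(\cW h)(\bar Pw'),\qquad c:=|F(z_0)|\,e^{-|w|^2/4-\gamma\cdot\gamma/4}.
$$
Here $|c|\geq|F(z_0)|e^{-|\gamma|^2}$. Put $f:=\bar c^{\,-1}\phi_w{\bf e}$. Since $\langle\phi_{w'},\phi\rangle=e^{-|w'|^2/4}$, the bounds \eqref{wbound} and \eqref{h1} give $|\langle\phi_{w'},B_z^*f-\phi\rangle|\leq C\sqrt\delta\,e^{-|w'|^2/8}$. Now \eqref{ell2} follows from \eqref{res}.
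\end{proof}

\begin{lemma}\label{llip}
Any two $\delta$-regular points satisfy $|\gamma(z_1)-\gamma(z_0)|\leq C\delta|z_1-z_0|$. Consequently, if $C\delta<1$, every $\sigma$-compact set $G$ of $\delta$-regular points satisfies $|\Phi(G)|\geq(1-C\delta)^{4d}|G|$, where $|\cdot|$ denotes the Lebesgue measure.
\end{lemma}

\begin{proof}
Let $\zeta_1:=z_1-z_0$, $r:=|\zeta_1|$, and $\gamma':=\gamma(z_1)-\gamma(z_0)$. The function
$$
\psi(\zeta):=\ln|F(z_0+\zeta)|-\ln|F(z_0)|-\re(\gamma(z_0)\cdot\zeta)
$$
is subharmonic and vanishes at $0$. Regularity at $z_0$ gives $\psi(\zeta)\leq\delta|\zeta|^2$. Regularity at $z_1$ then gives
$$
\psi(\zeta)\leq\delta r^2+\re(\gamma'\cdot(\zeta-\zeta_1))+\delta|\zeta-\zeta_1|^2 .
$$
So $\psi\leq10\delta r^2+\min\{0,\re(\gamma'\cdot(\zeta-\zeta_1))\}$ on the ball $|\zeta|\leq2r$. This ball contains the ball of radius $r$ about $\zeta_1$, so the mean of the last term over it is at most $-c|\gamma'|r$, with $c=c(d)>0$. The mean of $\psi$ is non-negative, which proves the first claim. Thus $\Phi$ is injective on $G$, and its inverse has Lipschitz constant at most $(1-C\delta)^{-1}$. This gives the second claim.
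\end{proof}

Regular points will be supplied by the following form of Lin's estimate. It is \cite[Proposition 3.1]{ASS} with both ellipticity constants equal to one, applied to $-v$ and rescaled.

\begin{proposition}[\cite{Lin86,ASS}]\label{plin}
For every $m\geq2$ and $\eta>0$ there is $A>0$ with the following property. Let $D\subset\R^m$ be an open ball of radius $\rho$, and let $v$ be continuous and subharmonic, with $|v|\leq1$, in the concentric ball $2D$. Then for all $z_0\in D$ outside a set of measure at most $\eta|D|$, there is a real linear form $\ell$ such that
$$
v(z)\leq v(z_0)+\ell(z-z_0)+A\rho^{-2}|z-z_0|^2,\qquad z\in2D.
$$
\end{proposition}

\section{Spectral properties of Weyl $\Psi$DOs with rapidly decaying symbols}\label{s4}

\subsection{Main results}

For a symbol $F$ on $\R^{2d}$, set
$$
\gV(\lambda;F):=(2\pi)^{-d}\,\big|\{w\in\R^{2d}:|F(w)|>\lambda\}\big|,\qquad\lambda>0 .
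$$

\begin{theorem}\label{tweyl}
{\rm (i)} Let $F\neq0$ and $\hat F\in\cG(\R^{2d};X)$. Then
$$
n_*(\lambda;\opw(F))\approx\gV(\lambda;F).
$$
Both sides, divided by $|\ln\lambda|^d$, tend to infinity as $\lambda\downarrow0$.

{\rm (ii)} Let $0\neq a\in\cG(\R^{2d};X)$. Then $n_*(\lambda;\opw(a))\approx\gV(\lambda;a^\sharp)$.

{\rm (iii)} If, in addition, $a$ is scalar and real, then $n_\pm(\lambda;\opw(a))\approx\frac12\gV(\lambda;a^\sharp)$.
\end{theorem}

We say that a non-increasing function $f$ satisfies \emph{condition $\cR$} if
$$
\lim_{t\downarrow1}\,\limsup_{\lambda\downarrow0}\frac{f(\lambda^t)}{f(\lambda)}=1,\qquad
\lim_{t\downarrow0}\,\limsup_{\lambda\downarrow0}\frac{f(\lambda^t)}{f(\lambda)}=0 .
$$
This holds, for instance, if $f(\lambda)\sim c|\ln\lambda|^\alpha$ with $c,\alpha>0$. Under condition $\cR$, the relation $f_1\approx f$ implies $f_1\sim f$, and $f(c\lambda)\sim f(\lambda)$ for each $c>0$.

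\medskip
\noindent\emph{Remarks}: (i) Let $d=1$ and $a=e^{-t|w|^2}$ with $t>1$. By \cite[Proposition 4.1]{CRT}, the eigenvalues of $\opw(a)$ are $(1-t)^k(1+t)^{-k-1}$. Thus $n_*\sim|\ln\lambda|/\ln\frac{t+1}{t-1}$, whereas $\gV(\lambda;a^\sharp)\sim\frac t2|\ln\lambda|$. Since $\ln\frac{t+1}{t-1}>\frac2t$, no fixed Gaussian bound can replace the assumption $a\in\cG$.

(ii) Let $d=1$ and $a=e^{-x^4-\xi^4}$. By the saddle point method, the Fourier transform of $e^{-x^4}$ is asymptotically a cosine times a power times $\exp(-\frac32|\theta/4|^{4/3})$. Computing the area, we find
$$
n_\pm(\lambda;\opw(a))\sim\frac{4\,\Gamma(7/4)^2}{\pi\,\Gamma(5/2)}\Big(\frac{2|\ln\lambda|}{3}\Big)^{3/2}.
$$

The next two theorems concern scalar symbols.

\begin{theorem}\label{thardy}
Let $0\neq a\in\cS(\R^{2d})$ and $1<\tau<t$. Suppose that $M:=\sup_we^{t|w|^2}|a(w)|$ is finite. Then $\opw(a)$ has infinite rank, and its singular values satisfy
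$$
\ln\frac M{s_k}\leq\frac{2t}{t-\tau}\Big(\ln\frac M{s_0}+k\ln\frac{\tau+1}{\tau-1}\Big),\qquad k\geq1 .
$$
\end{theorem}

The threshold $t=1$ is exact, since $\opw(e^{-|w|^2})$ has rank one. For $d=1$, Remark (i) shows that the linear growth in $k$ cannot be improved.

\begin{theorem}\label{tingham}
Let $\sigma_0\geq\sigma_1\geq\dots$ be positive numbers. There exists $0\neq a\in C_0^\infty(\R^{2d})$ with $s_k(\opw(a))\leq\sigma_k$ for all $k$ if and only if
\begin{equation}\label{ing}
\sum_{k\geq1}k^{-1-\frac1{2d}}\ln\sigma_k>-\infty .
\end{equation}
In that case $a$ can be chosen real.
\end{theorem}

\subsection{Proof of Theorem \ref{tweyl}}

\subsubsection{Auxiliary results}
Let $F$ be as in part (i). For $L\in\R$ and $y\in\R^{2d}$, set
\begin{gather*}
\sn(L,y):=n_*(e^{-L};B_{iy}),\qquad\sm(L,y):=\gV(e^{-L};F(\cdot+iy)),\\
\sM(L,y):=(2\pi)^{-d}\,\big|\{w\in\R^{2d}:u(w+iy)>-L\}\big| .
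\end{gather*}
We omit $y$ when it is zero, and a tilde denotes integration in $L$ as in Section \ref{s2}. By \eqref{res},
\begin{equation}\label{l2}
\int_{\R^{2d}}\|\Theta(w+z)\|^2dw=2\,\|F(\cdot+z)\|_{L^2}^2 .
\end{equation}
Hence the three functions are locally bounded. By \eqref{growth}, they vanish for $L\leq-c_\delta-\delta|y|^2$.

\begin{lemma}\label{lconv}
Let $f$ be one of $\sn,\sm,\sM$. Then $\tilde f$ is convex in $(L,y)$. For all $\eps,K'>0$ and all sufficiently large $L$,
\begin{equation}\label{back}
\tilde f(L,y)\leq\tilde f((1+\eps)L,0),\qquad|y|\leq K'\sqrt L .
\end{equation}
\end{lemma}

\begin{proof}
The norm of the entire function $\wedge^NB_z$ depends only on $\im z$. By the three lines theorem, $\ln\|\wedge^NB_{iy}\|$ is convex in $y$. Therefore
$$
\tilde\sn(L,y)=\sum_k\ln_+\big(e^Ls_k(B_{iy})\big)=\sup_{N\geq0}\big(NL+\ln\|\wedge^NB_{iy}\|\big)
$$
is convex. Next, for $(\omega,z)\in\C\times\C^{2d}$,
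$$
\tilde\sM(\im\omega,\im z)=(2\pi)^{-d}\int_{\R^{2d}}\ln_+\|e^{-i\omega}\Theta(w+z)\|\,dw .
$$
This function is continuous. Indeed, $|\ln_+\alpha-\ln_+\beta|\leq|\alpha^2-\beta^2|$, and $z\mapsto\Theta(\cdot+z)$ is continuous in $L^2$, by \eqref{l2} applied to differences of translates of $F$. The function also has the sub-mean value property on complex lines, so it is plurisubharmonic. As it depends only on the imaginary parts, it is convex. The same argument applies to $\tilde\sm$.

For $\theta\in(0,1)$, the function $\tilde f$ vanishes at the point $(-c_\delta-\delta|y|^2/\theta^2,\,y/\theta)$. By convexity,
$$
\tilde f(L,y)\leq(1-\theta)\,\tilde f\Big(\frac{L+\theta c_\delta+\delta|y|^2/\theta}{1-\theta},\,0\Big).
$$
Choosing first $\theta$ and then $\delta$ small, we get \eqref{back}.
\end{proof}

The main step is the following comparison, which holds on average over the imaginary translations.

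\begin{proposition}\label{pkey}
For each $\eps\in(0,1/2)$ there is $K>0$ with the following property. Let $K'>0$, and let $f$ be $\sn$ or $\sm$. Then for all sufficiently large $L$ and all $0<Y\leq K'\sqrt L$,
\begin{equation}\label{key}
\int_{|y|\leq Y}\sM(L,y)\,dy\leq(1+\eps)^3\int_{|y|\leq Y+2K\sqrt L}f((1+8\eps)L,y)\,dy .
\end{equation}
\end{proposition}

\begin{proof}
Put $m:=4d$, $\eta:=2^{-m}\eps^2/12$ and $M:=3\cdot2^m/\eta$, and let $A$ be given by Proposition \ref{plin}. Let $\delta\in(0,1/16]$ be small in terms of $\eps$ and $d$, as specified in Step 3. Choose $K\geq7$ with
\begin{equation}\label{K}
(A+4)MK^{-2}\leq\delta/2,\qquad(A+2)^2M^2K^{-2}\leq\eps ,
\end{equation}
and set $\rho:=K\sqrt L$. By \eqref{growth}, used with a much smaller parameter, we have for large $L$
\begin{equation}\label{slab}
u(z+\zeta)\leq L+\tfrac\delta2|\zeta|^2,\qquad|\im z|\leq Y+3\rho,\quad\zeta\in\C^{2d}.
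\end{equation}
The left-hand side of \eqref{key} equals $(2\pi)^{-d}|E|$, where
$$
E:=\{z\in\C^{2d}:|\im z|\leq Y,\ u(z)>-L\}.
$$
Call a point \emph{good} if it is $\delta$-regular and $|\gamma|^2\leq\eps L$ there.

\emph{Step 1. Let $D$ be an open ball of radius $\rho$ centred at $z\in E$. Then the points of $D$ which are not good have measure at most $2\eta|D|$.}

By \eqref{ubound}, there is $\zeta$ with $\ln|F(z+\zeta)|-|\zeta|^2/8\geq-2L$. By \eqref{slab}, $|\zeta|\leq7\sqrt L\leq\rho$. The ball of radius $2\rho$ about $z+\zeta$ contains $D$. On this ball the function $L-\ln|F|$ is non-negative and superharmonic, so its mean is at most $3L$. Thus $\ln|F|>-ML$ on $D$, outside a set of measure at most $\eta|D|$.

Apply Proposition \ref{plin} to $(ML)^{-1}\max\{\ln|F|,-ML\}$. For $z_0\in D$ outside both exceptional sets, we get $\gamma\in\C^{2d}$ such that
\begin{equation}\label{touch}
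\max\{\ln|F(z_0+\zeta)|,-ML\}\leq\ln|F(z_0)|+\re(\gamma\cdot\zeta)+AMK^{-2}|\zeta|^2,\qquad|\zeta|\leq\rho .
\end{equation}
Minimizing the linear term over $|\zeta|=\rho$ gives $|\gamma|\rho\leq(A+2)ML$. By \eqref{K}, $|\gamma|^2\leq\eps L$. For $|\zeta|\leq\rho$, inequality \eqref{reg} follows from \eqref{touch} and \eqref{K}. For $|\zeta|\geq\rho$, we use \eqref{slab}:
\begin{align*}
\ln|F(z_0+\zeta)|-\ln|F(z_0)|-\re(\gamma\cdot\zeta)&\leq2ML+|\gamma||\zeta|+\tfrac\delta2|\zeta|^2\\
&\leq\big((A+4)MK^{-2}+\tfrac\delta2\big)|\zeta|^2\leq\delta|\zeta|^2 .
\end{align*}
So $z_0$ is good.

\emph{Step 2. Replacing $E$ by a set of good points.} Let $D$ be as in Step 1. On the concentric ball $\frac12D$ we have $u\leq L$, and the mean of $u$ exceeds $-L$. Hence $u>-(1+\eps)L$ on a part of $\frac12D$ of measure at least $2^{-m}\eps|D|/3$.

Take a maximal $\rho$-separated subset of $E$, and let $D_1,\dots,D_N$ be the balls of radius $\rho$ about its points. They cover $E$, and the balls $\frac12D_j$ are disjoint. Their number is finite, by the previous paragraph and the local boundedness of $\sM$. Let $G$ be the set of good points of $\bigcup_jD_j$ at which $u>-(1+\eps)L$. This set is $\sigma$-compact, and
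$$
|G|\geq(2^{-m}\eps/3-2\eta)N|D|,\qquad|E\setminus G|\leq2\eta N|D| .
$$
By the choice of $\eta$,
\begin{equation}\label{EG}
|E|\leq(1+\eps)|G| .
\end{equation}

\emph{Step 3. Counting.} By \eqref{ell1}, we have $\ln|F|>-(1+6\eps)L$ on $G$. Together with \eqref{EG}, this proves \eqref{key} for $f=\sm$.

Let $\lambda:=e^{-(1+8\eps)L}$, and let $\Pi_z$ be the spectral projection of $|B_z|$ for $(\lambda,\infty)$. Then $\|(I-\Pi_z)B_z^*\|\leq\lambda$. For $z\in\Phi(G)$, the bounds \eqref{ell2} give
$$
\|(I-\Pi_z)\phi\|\leq C\sqrt\delta+\lambda e^{(1+7\eps)L}=C\sqrt\delta+e^{-\eps L}.
$$
We take $\delta$ so small that this implies $\|\Pi_z\phi\|^2\geq(1+\eps)^{-1}$ for large $L$, and that Lemma \ref{llip} gives $|G|\leq(1+\eps)|\Phi(G)|$. The set $\Phi(G)$ lies in the region $|\im z|\leq Y+2\rho$. Since $\|\Pi_{w+iy}\phi\|=\|\Pi_{iy}\phi_w\|$, identity \eqref{res} yields
$$
\frac{|\Phi(G)|}{1+\eps}\leq\int_{|y|\leq Y+2\rho}\int_{\R^{2d}}\|\Pi_{iy}\phi_w\|^2\,dw\,dy=(2\pi)^d\int_{|y|\leq Y+2\rho}\sn((1+8\eps)L,y)\,dy .
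$$
Together with \eqref{EG}, this proves \eqref{key} for $f=\sn$.
\end{proof}

\subsubsection{Proof of parts {\rm (i)} and {\rm (ii)}}
Let $\eps$ and $K$ be as in Proposition \ref{pkey}, let $L$ be large, and put $Y:=4K\sqrt L/\eps$. For $|y|\leq Y$, the function $\sM(\cdot,y)$ vanishes on $(-\infty,-\eps L]$. Being non-decreasing, it satisfies
$$
\tilde\sM(L,y)\leq\int_{\eps L}^{(1+2\eps)L}\sM(L',y)\,dL' .
$$
Average this over $|y|\leq Y$. By convexity, the average of the left-hand side is at least $\tilde\sM(L)$. On the right, apply \eqref{key} at each level $L'$, noting that $2K\sqrt{L'}\leq\eps Y$ and $Y\leq4K\eps^{-3/2}\sqrt{L'}$. Then apply \eqref{back}. For $f=\sn$ and $f=\sm$ we obtain
$$
\tilde\sM(L)\leq(1+\eps)^{3+2d}\,\tilde f\big((1+\eps)(1+2\eps)(1+8\eps)L\big).
$$
Thus $\tilde\sM\preceq\tilde\sn$ and $\tilde\sM\preceq\tilde\sm$.

In the other direction, $\sm\leq\sM$ is obvious. If $\Pi$ is the spectral projection of $|B_0|$ for $(e^{-L},\infty)$, then $\|\Pi\phi_w\|\leq\min\{1,e^L\|B_0\phi_w\|\}$. Where $u(w)\leq-(1+\eps)L$, this gives $\|\Pi\phi_w\|^2\leq e^{-\eps L}\|B_0\phi_w\|^{\eps/(1+\eps)}$. The last factor is integrable, so by \eqref{res}
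$$
\sn(L)\leq\sM((1+\eps)L)+C_\eps e^{-\eps L}.
$$
Hence $\tilde\sn\preceq\tilde\sM$. Altogether $\tilde\sn\approx\tilde\sM\approx\tilde\sm$, and Lemma \ref{ltaub} gives $\sn\approx\sM\approx\sm$.

To get the growth rate, fix a real point $w_0$ with $F(w_0)\neq0$, and any $K'>0$. For large $L$ we have $u(w_0)\geq-L/4$, and $u\leq L/4$ on the complex ball of radius $K'\sqrt L$ about $w_0$. By subharmonicity, $u>-L$ on at least half of this ball. So $\sM(L,y)\geq c(d)(K')^{2d}L^d$ for some $|y|\leq K'\sqrt L$. By \eqref{back},
$$
L\,\sM(L,y)\leq\tilde\sM(2L,y)\leq\tilde\sM(3L)\leq4L\,\sM(3L).
$$
Since $K'$ is arbitrary, $\sM(L)/L^d\to\infty$. This proves (i). Part (ii) follows from \eqref{sharp} and part (i) with $F=a^\sharp$.

\subsubsection{Proof of part {\rm (iii)}}
Let $A:=\opw(a)$, and abbreviate $n_*(\lambda;A)$, $n_\pm(\lambda;A)$ to $n_*(\lambda)$, $n_\pm(\lambda)$. We show that $A$ almost anticommutes with the multiplier $\Sigma:={\rm sign}\,x_1$.

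Put $r:=|\ln\lambda|^{1/2}$. Let $\chi$ and $\chi'$ be the characteristic functions of $\{|x_1|\leq r\}$ and $\{|x_1|\leq2r\}$. The part of the kernel of $A$ where $|x_1+x_1'|>r$ has $L^2$-norm at most $\|a\|_{L^2(|w|>r/2)}$. This is at most $\lambda/2$ for small $\lambda$. The kernel of $A':=\Sigma A\Sigma+A$ is supported in $\{x_1x_1'\geq0\}$. Therefore
$$
\|A'-\chi A'\chi\|\leq\lambda,\qquad\|(1-\chi')A\chi\|\leq\lambda .
$$
The first bound gives $n_*(9\lambda;A')\leq2n_*(4\lambda;A\chi)$.

Let $\Pi$ be the spectral projection of $|A|$ for $(\lambda,\infty)$. A unit left singular vector $f$ of $A\chi$ with singular value above $4\lambda$ satisfies $\|(I-\Pi)f\|\leq1/4$ and $\|(1-\chi')f\|\leq1/4$. Hence $\|\chi'\Pi f\|\geq1/2$, and $n_*(4\lambda;A\chi)\leq4\|\chi'\Pi\|_2^2$. The operator $\int_{|x_1|\leq2r}\langle\cdot,\phi_w\rangle\phi_w\,dw$ is multiplication by the convolution of $\chi'$ with a Gaussian, so it dominates a fixed positive multiple of $\chi'$. Consequently,
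\begin{equation}\label{strip}
n_*(9\lambda;A')\leq C\int_{|x_1|\leq2r}\varrho(w)\,dw,\qquad\varrho(w):=\|\Pi\phi_w\|^2 .
\end{equation}

By metaplectic covariance, we may replace $a$ by $a\circ\kappa$, where $\kappa$ is orthogonal and symplectic. This preserves the spectrum and the bounds above, and replaces $\varrho$ by $\varrho\circ\kappa$. These maps form a compact group which is transitive on spheres. The average of the integral in \eqref{strip} over this group is at most
$$
Cr\int\frac{\varrho(w)}{|w|}\,dw\leq C'r\,n_*(\lambda)^{1-\frac1{2d}},
$$
because $0\leq\varrho\leq1$ and $\int\varrho=(2\pi)^dn_*(\lambda)$. By the growth statement in (i), this is $o(n_*(\lambda))$. Choose $\kappa$ for which the integral does not exceed its average. Since $\Sigma A\Sigma=-A+A'$, we conclude that
$$
n_\pm(10\lambda)\leq n_\mp(\lambda)+o(n_*(\lambda)).
$$
It follows that
\begin{equation}\label{half}
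2n_\pm(10\lambda)\leq(1+o(1))\,n_*(\lambda),\qquad n_*(10\lambda)\leq2n_\pm(\lambda)+o(n_*(\lambda)).
\end{equation}
The first bound gives $2n_\pm\preceq n_*$. Next, $n_*(\lambda)=O(\lambda^{-\eta})$ for every $\eta>0$. So, given $\eps>0$, for small $\lambda$ there is $\mu\in[\lambda^{1+\eps},\lambda/10]$ with $n_*(\mu)\leq2n_*(10\mu)$. The second bound in \eqref{half}, applied at $\mu$, yields
$$
n_*(\lambda)\leq n_*(10\mu)\leq(2+o(1))\,n_\pm(\lambda^{1+\eps}).
$$
Thus $n_*\approx2n_\pm$, and (iii) follows from (ii). \qed

\subsection{Proof of Theorem \ref{thardy}}

We may assume $M=1$. For $y\in\C^{2d}$ put $A_y:=\opw(e^{2y\cdot w}a)$. Interpolation between the Gaussian bound and the boundedness of the derivatives of $a$ shows that all these symbols are in $\cS$. The family $A_y$ is entire. By \eqref{sharp}, its singular values depend only on $\re y$. For real $y$ we have $\|A_y\|\leq\|A_y\|_2\leq e^{|y|^2/t}$. Hence
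$$
u_N(y):=\ln\|\wedge^NA_y\|\leq N|y|^2/t,\qquad y\in\R^{2d},
$$
and $u_N$ is convex by the three lines theorem. Set $u_0:=0$ and
$$
m_N:=\sup_{y\in\R^{2d}}\big(u_N(y)-N|y|^2/\tau\big).
$$
We claim that if $N\geq1$ and $m_N>-\infty$, then
\begin{equation}\label{rec}
m_{N+1}+m_{N-1}\geq2m_N+\ln\frac{\tau-1}{\tau+1}.
\end{equation}

Since $\tau<t$, the supremum $m_N$ is attained at some $y_0$. Let $\sigma:=s_N(A_{y_0})/s_{N-1}(A_{y_0})$. Testing $m_{N\pm1}$ at $y_0$ gives $m_{N+1}+m_{N-1}\geq2m_N+\ln\sigma$. So it is enough to show that $c:=\frac{1-\sigma}{1+\sigma}\leq1/\tau$.

Let $\bA:=e^{-u_N(y_0)}\wedge^NA_{y_0}$. There are unit Schwartz functions $f,f'$ with $\bA f=f'$ and $\bA^*f'=f$, such that the norm of $\bA$ on $f^\perp$ is $\sigma$. Fix a coordinate vector $e_j$, and let $Q=Q_j$ be the sum of the operators $\opw(w_j)$ over the $N$ factors. Put
$$
\alpha:=\langle Qf,f\rangle,\quad\alpha':=\langle Qf',f'\rangle,\quad f_1:=(Q-\alpha)f,\quad f_1':=(Q-\alpha')f',
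$$
and $\Delta_j:=\|f_1\|^2+\|f_1'\|^2$. Consider
$$
\bA(s):=e^{-u_N(y_0)-(\alpha+\alpha')s}\wedge^NA_{y_0+se_j}.
$$
Multiplying a Weyl symbol by $2w_j$ amounts to taking the anticommutator with $\opw(w_j)$. So the Taylor coefficients of $\bA(s)$ at $0$ are those of the formal product $e^{s(Q-\alpha')}\bA e^{s(Q-\alpha)}$. Using $f_1\perp f$ and $f_1'\perp f'$, we find for real $s$
$$
\langle\bA(s)(f+csf_1),f'+csf_1'\rangle=1+s^2\big((c+\tfrac12)\Delta_j+(1+c)^2\langle\bA f_1,f_1'\rangle\big)+O(s^3).
$$
Here $|\langle\bA f_1,f_1'\rangle|\leq\sigma\Delta_j/2$ and $\sigma(1+c)^2=1-c^2$. The product of the norms of the two test vectors is $1+c^2s^2\Delta_j/2+O(s^4)$. Therefore $\ln\|\bA(s)\|\geq c\Delta_js^2+O(s^3)$, and
$$
u_N(y_0+se_j)+u_N(y_0-se_j)-2u_N(y_0)\geq2c\Delta_js^2+O(s^3).
$$
By the maximality of $y_0$, the left-hand side is at most $2Ns^2/\tau$. Thus $c\Delta_j\leq N/\tau$. On the other hand, $[Q_1,Q_{d+1}]=iN$, so the Heisenberg inequality for $f$ and for $f'$ gives $\Delta_1+\Delta_{d+1}\geq2N$. Hence $c\leq1/\tau$, which proves \eqref{rec}.

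Since $m_0=0$ and $m_1\geq\ln s_0$, induction shows that every $m_N$ is finite, and
$$
m_N\geq N\ln s_0-\frac{N(N-1)}2\ln\frac{\tau+1}{\tau-1}.
$$
With $\theta:=\tau/t$, convexity gives
$$
u_N(y)\leq(1-\theta)u_N(0)+\theta u_N(y/\theta)\leq(1-\theta)u_N(0)+N|y|^2/\tau ,
$$
that is, $m_N\leq(1-\theta)u_N(0)$. Finally, $u_{2k}(0)\leq k\ln s_k$ because $s_0\leq1$. Combining these three bounds with $N=2k$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{tingham}}

Let $0\neq a\in C_0^\infty(\R^{2d})$ and $F:=a^\sharp$. Then $|F(z)|\leq Ce^{R|\im z|}$ for some $R$. Choose a real $w_0$ with $F(w_0)\neq0$. Choose $h>0$ so small that $|F(w_0+ih\omega)|\geq c>0$ for all real unit vectors $\omega$. The Poisson inequality in the upper half-plane gives
$$
\ln c\leq Rh+\frac h\pi\int_\R\frac{\ln|F(w_0+r\omega)|}{r^2+h^2}\,dr .
$$
Integrating over $\omega$, we see that $\ln_+(1/|F(w)|)$ is integrable with the weight $(1+|w-w_0|)^{-2d-1}$. The integral of this weight over the set $\{|F|\leq e^{-L}\}$ is at least $c'(1+\sm(L))^{-1/2d}$. Hence $\int_0^\infty(1+\sm(L))^{-1/2d}dL<\infty$. By Theorem \ref{tweyl}, the same holds with $\sn$ in place of $\sm$. Since $s_k\leq e^{-L}$ exactly when $k\geq\sn(L)$,
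$$
\sum_{k\geq1}k^{-1-\frac1{2d}}\ln_+\frac1{s_k}\leq C\int_0^\infty(1+\sn(L))^{-\frac1{2d}}\,dL<\infty .
$$
So \eqref{ing} is necessary.

Conversely, assume \eqref{ing}; we may suppose $\sigma_0\leq1$. The function
$$
\Omega(r):=\sqrt r-2\ln\sigma_{\lceil(4r)^{2d}\rceil}
$$
is non-negative and non-decreasing, and $\int_1^\infty\Omega(r)r^{-2}dr<\infty$. For any such $\Omega$, the Paley--Wiener construction \cite[Section IV.D]{Ko88} gives a non-zero entire function of exponential type bounded by $e^{-\Omega(|r|)}$ on $\R$. As $\Omega\geq\sqrt r$, it is the Fourier transform of some $f\in C_0^\infty(\R)$. Passing to the real or the imaginary part, we may take $f$ real.

A small multiple $a$ of $f\otimes\dots\otimes f$ satisfies $|a^\sharp(w)|\leq e^{-\Omega(\max_j|w_j|)}$, so $\sm(\Omega(r))\leq(2r)^{2d}$. By Theorem \ref{tweyl}, $\sn(\Omega(r)/2)\leq(4r)^{2d}$ for large $r$. Taking $(4r)^{2d}=k$ gives $s_k\leq\sigma_k$ for large $k$. After multiplying $a$ by a small constant, this holds for all $k$. \qed

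\section{Eigenvalue distribution near the Landau levels}\label{s5}

\subsection{Main results}

Let $\cV\in\cS(\R^4)$ be real, and fix $q\in\Z_+$. Put $\cV_b:=\cV\circ\kappa_b$, where
$$
\kappa_b(x,y,\xi,\eta):=\Big(\frac{x-\eta}{\sqrt b},\frac{\xi-y}{\sqrt b},\frac{\sqrt b(\xi+y)}2,-\frac{\sqrt b(\eta+x)}2\Big).
$$
By \cite[Proposition 3.2]{CRT}, there is a unitary operator in $L^2(\R^2)$ which transforms $H_0$ into $b(-\partial_x^2+x^2)$, and $V:=\opw(\cV)$ into $\opw(\cV_b)$. Let $\psi_q\in X:=L^2(\R_x)$ be the $q$th normalized Hermite function. Quantizing in $(x,\xi)$ only, define
\begin{equation}\label{vbq}
\bv_{b,q}(y,\eta):=\opw(\cV_b(\cdot,y,\cdot,\eta))\,\psi_q\in X,\qquad v_{b,q}(y,\eta):=\langle\bv_{b,q}(y,\eta),\psi_q\rangle_X .
\end{equation}
The real function $v_{b,q}$ is the symbol introduced in \cite{CRT}. The operators
$$
S:=Vp_q,\qquad T:=p_qVp_q,
$$
defined on ${\rm Ran}\,p_q$, are unitarily equivalent to $\opw(\bv_{b,q})$ and $\opw(v_{b,q})$, respectively. If $\cV$ belongs to $\cG$ or to $C_0^\infty$, then so do both symbols in \eqref{vbq}. Set
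$$
\gV_q(\lambda):=\gV(\lambda;v_{b,q}^\sharp),\qquad\gW_q(\lambda):=\gV(\lambda;\bv_{b,q}^\sharp),
$$
so that $\gV_q\leq\gW_q$.

\begin{theorem}\label{tlandau}
Let $\cV\in\cG(\R^4)$ be real, and $v_{b,q}\neq0$.

{\rm (i)} For every $g\in\R$ we have $\cN_q(\lambda;g)\preceq\gW_q(\lambda)$.

{\rm (ii)} For almost every $g\in\R$,
$$
\int_\lambda^b\gV_q(s)\,\frac{ds}s\preceq\int_\lambda^b\cN_q(s;g)\,\frac{ds}s .
$$

{\rm (iii)} Suppose that $\gV_q$ satisfies condition $\cR$, and that $\gW_q\preceq\gV_q$. Then for every real $g\neq0$,
$$
\cN_q^\pm(\lambda;g)=\tfrac12\,\gV_q(\lambda)\,(1+o(1)),\qquad\lambda\downarrow0 .
$$
\end{theorem}

\noindent\emph{Remark}: The hypothesis $\gW_q\preceq\gV_q$ says that, on the logarithmic scale, the coupling of $\Lambda_q$ to the other levels is no stronger than its coupling to itself. It is the counterpart of the assumption on $p_qV^2p_q$ in \cite[Theorem 5.4]{CRT}. It holds whenever $\cV_b=a_1(x,\xi)a_2(y,\eta)$ and $v_{b,q}\neq0$. For another class of examples, let $\Omega$ be continuous, positive off the origin, and homogeneous of positive degree. Both hypotheses of (iii) hold if $\ln|\hat\bv_{b,q}|\leq-(1+o(1))\Omega$ at infinity, and $|\{|\hat v_{b,q}|>e^{-L}\}|\sim|\{\Omega<L\}|$ as $L\to\infty$.

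\medskip
Let $\nu_0(g)\geq\nu_1(g)\geq\dots$ be the moduli of the non-zero eigenvalues of $H_{g\cV}-\Lambda_q$ in $(-b,b)$, repeated according to multiplicity. If there are finitely many, we continue the sequence by zeros.

\begin{theorem}\label{trate}
Let $\cV\in\cS(\R^4)$ be real, and $v_{b,q}\neq0$. For almost every $g\in\R$, the following hold.

{\rm (i)} If $|v_{b,q}(w)|\leq Ce^{-t|w|^2}$ with $t>1$, then $\ln\nu_k(g)\geq-C'k$ for large $k$.

{\rm (ii)} If $|v_{b,q}(w)|\leq Ce^{-c|w|^{2\beta}}$ with $c>0$ and $\beta>1$, then $\ln\nu_k(g)\geq-C'k^{\beta/(2\beta-1)}$ for large $k$.

{\rm (iii)} If $v_{b,q}$ has compact support, then $\sum_{k\geq1}k^{-3/2}\ln\nu_k(g)>-\infty$.

Conversely, let $\sigma_k>0$ be non-increasing, with $\sum_{k\geq1}k^{-3/2}\ln\sigma_k>-\infty$. Then there is a real $\cV\in C_0^\infty(\R^4)$ with $v_{b,q}\neq0$ such that, for every $g$, we have $\nu_k(g)\leq\sigma_k$ for large $k$.
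\end{theorem}

\noindent\emph{Remarks}: (i) Part (i) fails for $t=1$. Indeed, let $\opw(\cV_b)$ be the projection onto $\psi_q\otimes\psi_0$. Then $v_{b,q}=2e^{-|w|^2}$, and the cluster has at most one eigenvalue.

(ii) Exceptional coupling constants occur in Theorem \ref{trate}. Let $q\geq1$, and let $0\neq v\in C_0^\infty(\R^2)$ be real and radial. Then $\opw(v)\psi_k=\mu_k\psi_k$ with rapidly decreasing $\mu_k$. For $\mu_k\neq0$, let $\opw(\cV_b)$ act on the span of $\psi_q\otimes\psi_k$ and $\psi_{q+{\rm sign}\,\mu_k}\otimes\psi_k$ by the matrix
$$
\begin{pmatrix}\mu_k&\sqrt{2b|\mu_k|}\\ \sqrt{2b|\mu_k|}&0\end{pmatrix},
$$
and let it vanish on the orthogonal complement of these planes. Then $\cV\in\cS(\R^4)$ and $v_{b,q}=v$. For $g=1$, the corresponding blocks of $H_{\cV}-\Lambda_q$ have the eigenvalues $0$ and $\mu_k+2b\,{\rm sign}\,\mu_k$. So the cluster is empty.

\subsection{Proofs of Theorems \ref{tlandau} and \ref{trate}}

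\subsubsection{Auxiliary results}
Write $p:=p_q$ and $p^\perp:=I-p$. Let $D_g$ be the compression of $H_{g\cV}-\Lambda_q$ to ${\rm Ran}\,p^\perp$. It has no essential spectrum in $(-2b,2b)$. If it has a kernel, we add to it the finite-rank projection onto that kernel, and keep the notation. Thus $D_g$ is invertible. The effective Hamiltonian is the compact operator
$$
E_g:=gT-g^2S^*p^\perp D_g^{-1}p^\perp S
$$
in ${\rm Ran}\,p$. Since $T=pS$, there is a constant $C_g$ with
\begin{equation}\label{Eg}
s_k(E_g)\leq C_gs_k(S),\qquad\pm(E_g-gT)\leq C_gS^*S .
\end{equation}

\begin{proposition}\label{pfesh}
For every $g\in\R$ there is $K\geq1$ such that, as $\lambda\downarrow0$,
$$
n_\pm(K\lambda;E_g)+O(1)\leq\cN_q^\pm(\lambda;g)\leq n_\pm(\lambda;E_g)+O(1).
$$
\end{proposition}

\begin{proof}
The finite-rank modification of $D_g$ changes $\cN_q^\pm$ by $O(1)$, so we may disregard it. Fix $\lambda_0\in(0,b)$ with $\lambda_0<\|D_g^{-1}\|^{-1}$. For $0<\lambda\leq\lambda_0$, put
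$$
E(\lambda):=gT-g^2S^*p^\perp(D_g-\lambda)^{-1}p^\perp S .
$$
By the Schur complement formula, the kernels of $H_{g\cV}-\Lambda_q-\lambda$ and $E(\lambda)-\lambda$ have the same dimension. The compact family $E(\lambda)$ is norm continuous and non-increasing, so each of its positive eigenvalues crosses $\lambda$ at most once. Hence $\cN_q^+(\lambda;g)=n_+(\lambda;E(\lambda))+O(1)$. It remains to note that $E_g-(K-1)\lambda\leq E(\lambda)\leq E_g$ for a suitable $K$. The proof for $\cN_q^-$ is the same.
\end{proof}

We also need a minimum modulus estimate of a classical type.

\begin{lemma}\label{lmin}
Let $\rho,\eps>0$, and let $R$ be sufficiently large in terms of $\rho$ and $\eps$. Let $f$ be holomorphic in the disk $|g|<R$, with $|f|\leq1$ and $f(0)\neq0$. Then $|f(g)|\geq|f(0)|^{1+2\eps}$ for all $g\in[-\rho,\rho]$ outside a set of measure at most $C\rho R^{-\eps/4}$, where $C$ is an absolute constant.
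\end{lemma}

\begin{proof}
Let $g_1,\dots,g_m$ be the zeros of $f$ in $|g|<\sqrt R$. Write $f=f_0f_1$, where
$$
f_1(g):=\prod_{j=1}^m\frac{R(g-g_j)}{R^2-\bar g_jg}.
$$
Then $|f_0|\leq1$, and the Harnack inequality in $|g|<\sqrt R$ gives $|f_0(g)|\geq|f_0(0)|^{1+\eps}$ for $|g|\leq\rho$. This settles the case $m=0$. In general, $|f(0)|\leq|f_1(0)|\leq R^{-m/2}$, and
$$
\Big|\frac{f_1(0)}{f_1(g)}\Big|\leq\prod_{j=1}^m2\Big(1+\frac\rho{|g-g_j|}\Big),\qquad|g|\leq\rho .
$$
By the H\"older inequality, $\int_{-\rho}^\rho|f_1(0)/f_1(g)|^{1/2m}dg\leq C\rho$. So the set where $|f_1(0)/f_1(g)|>|f(0)|^{-\eps}$ has measure at most $C\rho|f(0)|^{\eps/2m}\leq C\rho R^{-\eps/4}$. Off this set the claimed bound holds.
\end{proof}

\begin{proposition}\label{pgen}
Let $\cV\in\cS(\R^4)$ be real, and let $T$ have infinite rank. Then for almost every $g\in\R$,
\begin{equation}\label{gen}
\sum_{k<N}\ln s_k(E_g)\geq(1+o(1))\sum_{k<N}\ln s_k(T),\qquad N\to\infty .
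\end{equation}
\end{proposition}

\begin{proof}
Let $Z:=(H_0-\Lambda_q)^{-1}p^\perp$ be the reduced resolvent, and $\Delta(g):=\det(I+gVZ)$. If $g$ is real and $\Delta(g)\neq0$, then $D_g$ needs no modification, and $D_g^{-1}p^\perp=Z(I+gVZ)^{-1}$. Consequently $E_g=g\,p(I+gVZ)^{-1}Vp$.

Let $\varphi_k$ be orthonormal eigenvectors of $T$ corresponding to $s_k(T)$. For complex $g$, put
$$
f_N(g):=\Delta(g)\det\big(\langle(I+gVZ)^{-1}V\varphi_j,\varphi_k\rangle\big)_{j,k<N}.
$$
Then $|f_N(0)|=\prod_{k<N}s_k(T)$. For real $g\neq0$ with $\Delta(g)\neq0$,
\begin{equation}\label{fN}
|f_N(g)|\leq|\Delta(g)|\,|g|^{-N}\prod_{k<N}s_k(E_g).
\end{equation}

If $Q$ is of trace class and $I+Q$ is invertible, then
$$
|\det(I+Q)|\,\|\wedge^N(I+Q)^{-1}\|\leq\prod_j(1+s_j(Q)).
$$
Indeed, in finite dimension the left-hand side is the product of all but the $N$ smallest singular values of $I+Q$, and the general case follows by approximation. So $f_N$ is entire, and $|f_N(g)|\leq\|V\|^N\prod_j(1+|g|s_j(VZ))$. As $s_j(VZ)$ decays faster than any power, the logarithm of the last product is $O(|g|^\eta)$ at infinity, for every $\eta>0$.

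Given $\eps>0$, it follows that $|f_N|\leq e^{C_\eps N}$ in the disk of radius $R=N^{8/\eps}$. Apply Lemma \ref{lmin} to $e^{-C_\eps N}f_N$. The exceptional sets have measure $O(N^{-2})$. By the Borel--Cantelli lemma, for almost every $g$ and all large $N$,
$$
\ln|f_N(g)|\geq(1+2\eps)\ln|f_N(0)|-O(N).
$$
Since $s_k(T)\to0$, we have $N=o(|\ln|f_N(0)||)$. Now use \eqref{fN}, and let $\eps\to0$ along a sequence.
\end{proof}

\subsubsection{Proof of Theorem \ref{tlandau}}
By Theorem \ref{tweyl},
\begin{equation}\label{ST}
n_*(\lambda;S)\approx\gW_q(\lambda),\qquad n_*(\lambda;T)\approx\gV_q(\lambda)\approx2n_\pm(\lambda;T),
\end{equation}
and all these functions tend to infinity. Part (i) now follows from Proposition \ref{pfesh} and \eqref{Eg}.

Next, let $g$ satisfy \eqref{gen}, and take $N=n_*(\lambda;T)$ there. For $\eps>0$ and small $\lambda$ we get
$$
\int_{\lambda^{1+\eps}}^\infty n_*(s;E_g)\frac{ds}s\geq\sum_{k<N}\ln\frac{s_k(E_g)}{\lambda^{1+\eps}}\geq\sum_{k<N}\ln\frac{s_k(T)}\lambda=\int_\lambda^\infty n_*(s;T)\frac{ds}s .
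$$
The right-hand side grows faster than $|\ln\lambda|$, so the bounded errors in Proposition \ref{pfesh} are negligible after integration. In view of \eqref{ST}, this proves (ii).

Under the hypotheses of (iii), the functions $n_*(\lambda;S)$, $n_*(\lambda;T)$ and $2n_\pm(\lambda;T)$ are all asymptotic to $\gV_q(\lambda)$. Part (i) gives $\cN_q\leq(1+o(1))\gV_q$. By Proposition \ref{pfesh}, it is therefore enough to show that
\begin{equation}\label{goal}
n_\pm(|g|\lambda/2;E_g)\geq(\tfrac12-o(1))\,\gV_q(\lambda).
\end{equation}

Let $\cL$ be the spectral subspace of $|T|$ for $(\lambda,\infty)$, let $N:=\dim\cL$, and let $Y:=S|T|^{-1}$ on $\cL$. Since $\|Sf\|\geq\|Tf\|$, all $N$ singular values of $Y$ are at least $1$. Moreover,
$$
\sum_{k<N}\ln s_k(Y)\leq\sum_{k<N}\ln\frac{s_k(S)}{s_k(T)}\leq\int_\lambda^\infty\big(n_*(s;S)-n_*(s;T)\big)\frac{ds}s=o(N|\ln\lambda|).
$$
Hence $n_*(\lambda^{-t/4};Y)=o(N)$ for every fixed $t>0$. Given $\eps>0$, condition $\cR$ provides $t>0$ with $n_*(\lambda^t;T)\leq\eps N$ for small $\lambda$. Then $Y|T|^{1/2}$ has at most $2\eps N$ singular values above $\lambda^{t/4}$. In other words,
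$$
\|Sf\|^2\leq\lambda^{t/2}\langle|T|f,f\rangle
$$
on a subspace of $\cL$ of codimension at most $2\eps N$. Intersect it with the positive spectral subspace of $\pm gT$. The intersection has dimension at least $(\frac12-2\eps-o(1))N$. By \eqref{Eg}, its non-zero elements satisfy
$$
\pm\langle E_gf,f\rangle\geq(|g|-C_g\lambda^{t/2})\langle|T|f,f\rangle>\tfrac12|g|\lambda\|f\|^2
$$
for small $\lambda$. The mini-max principle gives \eqref{goal}. \qed

\subsubsection{Proof of Theorem \ref{trate}}
In all three cases $T$ has infinite rank, by Theorem \ref{thardy}. Let $g$ satisfy \eqref{gen}. Taking $N=3k$ there, we get
$$
k\ln s_{2k}(E_g)+O(k)\geq(3+o(1))\,k\ln s_{3k}(T).
$$
By Proposition \ref{pfesh}, $\nu_k(g)\geq K^{-1}s_{2k}(E_g)$ for large $k$. Therefore
$$
\nu_k(g)\geq s_{3k}(T)^4\quad\text{for large }k,
$$
and it suffices to prove the three bounds for $s_k(T)$.

Part (i) follows from Theorem \ref{thardy}, and part (iii) from Theorem \ref{tingham} with $\sigma_k=s_k(T)$. In part (ii), Theorem \ref{thardy} applies for all large $t$, with $\ln M=O(t^{\beta/(\beta-1)})$. The choice $t=k^{(\beta-1)/(2\beta-1)}$, $\tau=t/2$ gives the claim.

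For the converse, Theorem \ref{tingham} provides a real $0\neq a_2\in C_0^\infty(\R^2)$ with $s_k(\opw(a_2))\leq\sigma_{2k}/(k+1)$. Choose a real $a_1\in C_0^\infty(\R^2)$ with $\langle\opw(a_1)\psi_q,\psi_q\rangle\neq0$, and put $\cV_b:=a_1(x,\xi)a_2(y,\eta)$. Then $v_{b,q}\neq0$, and $s_k(S)$ is a constant multiple of $s_k(\opw(a_2))$. By Proposition \ref{pfesh} and \eqref{Eg}, there is $k_0$ with $\nu_{k+k_0}(g)\leq C_gs_k(S)$ for large $k$. Hence $\nu_k(g)\leq\sigma_k$ for large $k$. \qed

\begin{thebibliography}{99}

\bibitem{ASS} {\sc S. N. Armstrong, L. Silvestre, C. K. Smart}, {\em Partial regularity of solutions of fully nonlinear, uniformly elliptic equations}, Comm. Pure Appl. Math. {\bf 65} (2012), 1169--1184; arXiv:1103.3677.

\bibitem{Ba74} {\sc A. Baernstein II}, {\em Integral means, univalent functions and circular symmetrization}, Acta Math. {\bf 133} (1974), 139--169.

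\bibitem{BGST} {\sc S. Bagchi, P. Ganguly, J. Sarkar, S. Thangavelu}, {\em An analogue of Ingham's theorem on the Heisenberg group}, Math. Ann. {\bf 387} (2023), 1073--1104.

\bibitem{CRT} {\sc E. C\'ardenas, G. Raikov, I. Tejeda}, {\em Spectral properties of Landau Hamiltonians with non-local potentials}, arXiv:1901.04370.

\bibitem{Ch05} {\sc T. Christiansen}, {\em Several complex variables and the distribution of resonances in potential scattering}, Comm. Math. Phys. {\bf 259} (2005), 711--728.

\bibitem{FiPu06} {\sc N. Filonov, A. Pushnitski}, {\em Spectral asymptotics of Pauli operators and orthogonal polynomials in complex domains}, Comm. Math. Phys. {\bf 264} (2006), 759--772.

\bibitem{Fo89} {\sc G. B. Folland}, {\em Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{GrZi01} {\sc K. Gr\"ochenig, G. Zimmermann}, {\em Hardy's theorem and the short-time Fourier transform of Schwartz functions}, J. London Math. Soc. {\bf 63} (2001), 205--214.

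\bibitem{Ko88} {\sc P. Koosis}, {\em The Logarithmic Integral I}, Cambridge University Press, 1988.

\bibitem{Lin86} {\sc F.-H. Lin}, {\em Second derivative $L^p$-estimates for elliptic equations of nondivergent type}, Proc. Amer. Math. Soc. {\bf 96} (1986), 447--451.

\bibitem{Liu26} {\sc J. Liu}, {\em Quantitative Fourier restriction estimates for Weyl operators: Fourier-support dependence and lower bounds}, arXiv:2607.13697.

\bibitem{MeSj02} {\sc A. Melin, J. Sj\"ostrand}, {\em Determinants of pseudodifferential operators and complex deformations of phase space}, Methods Appl. Anal. {\bf 9} (2002), 177--237.

\bibitem{Mu24} {\sc D. M\"uller}, {\em Bounds on pseudodifferential operators and Fourier restriction for Schatten classes}, arXiv:2412.05879.

\bibitem{NaRa10} {\sc E. K. Narayanan, P. K. Ratnakumar}, {\em Benedicks' theorem for the Heisenberg group}, Proc. Amer. Math. Soc. {\bf 138} (2010), 2135--2140.

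\bibitem{PuRo11} {\sc A. Pushnitski, G. Rozenblum}, {\em On the spectrum of Bargmann-Toeplitz operators with symbols of a variable sign}, J. Anal. Math. {\bf 114} (2011), 317--340.

\bibitem{QiXi26} {\sc H. Qiu, X. Xiong}, {\em Noncommutative sharp Hausdorff-Young inequality}, arXiv:2609.10424.

\bibitem{Ra90} {\sc G. Raikov}, {\em Eigenvalue asymptotics for the Schr\"odinger operator with homogeneous magnetic potential and decreasing electric potential. I}, Comm. Partial Differential Equations {\bf 15} (1990), 407--434.

\bibitem{RaWa02} {\sc G. Raikov, S. Warzel}, {\em Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials}, Rev. Math. Phys. {\bf 14} (2002), 1051--1072.

\bibitem{RaTo93} {\sc J. Ramanathan, P. Topiwala}, {\em Time-frequency localization via the Weyl correspondence}, SIAM J. Math. Anal. {\bf 24} (1993), 1378--1393.

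\bibitem{Sa25} {\sc H. J. Samuelsen}, {\em A remark on the Weyl quantisation of Paley-Wiener functions}, arXiv:2502.13798.

\bibitem{Ve17} {\sc M. K. Vemuri}, {\em Benedicks' theorem for the Weyl transform}, J. Math. Anal. Appl. {\bf 452} (2017), 209--217.

\end{thebibliography}

\end{document}
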